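\documentclass[10pt,a4paper]{amsart}
\usepackage{a4}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sP}{\mathscr P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
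\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}

\title[Local couplings and displacement monotonicity]{Mean Field Games systems with local couplings under displacement monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Mean Field Games that combine a displacement monotone nonlocal coupling, such as a convex attraction, with a local congestion term. Neither the Lasry--Lions theory nor the existing displacement monotone theory applies to them. For the second order ergodic system with quadratic Hamiltonian we prove uniqueness up to translations in every dimension, with no smallness assumption and no potential structure. The proof shows that every equilibrium is log-concave, and that the Fisher information is displacement monotone among such measures. For the time dependent system we prove that displacement monotonicity guarantees uniqueness if and only if the state space is one dimensional and there is no noise. In dimension two and higher, uniqueness fails already for McCann's interacting gas.
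\end{abstract}

\maketitle

\section{Introduction}

Mean Field Games (MFG), which go back to Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC}, describe Nash equilibria in a continuum of identical agents. In many models the agents want to stay near the rest of the population but dislike crowded places. The first effect is a nonlocal function of their distribution, while the second depends on the density at their own position. If $\beta\ge0$ is the intensity of the individual noise and $\nu:=\beta^2/2$, this leads to the system
\begin{equation}\label{eq:mfg}
\left\{
\begin{array}{ll}
-\partial_tu-\nu\Delta u+H(t,x,-D_xu,\rho_t)=f(\rho_t(x)), & \text{in }(0,T)\times\R^d,\\[3pt]
\partial_t\rho-\nu\Delta\rho+\dv\big(\rho\,D_pH(t,x,-D_xu,\rho_t)\big)=0, & \text{in }(0,T)\times\R^d,\\[3pt]
u(T,x)=G(x,\rho_T)+g(\rho_T(x)),\quad \rho(0,\cdot)=\rho_0, & \text{in }\R^d.
\end{array}\right.
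\end{equation}
Here $H(t,x,\cdot,\mu)$ is the Legendre transform of a Lagrangian $L(t,x,\cdot,\mu)$. The functions $L$ and $G$ depend nonlocally on the measure $\mu$, and $f,g$ are nondecreasing functions of one real variable. When $H=\frac12|p|^2-F(x,\mu)$, the ergodic counterpart of \eqref{eq:mfg} is
\begin{equation}\label{eq:erg}
\left\{
\begin{array}{ll}
\lambda-\nu\Delta u+\frac12|Du|^2=f(\rho(x))+F(x,\rho), & \text{in }\R^d,\\[3pt]
-\nu\Delta\rho-\dv(\rho Du)=0,\qquad \int_{\R^d}\rho=1. &
\end{array}\right.
\end{equation}
The model example is
\begin{equation}\label{eq:gas}
F(x,\mu)=V_0(x)+(K\star\mu)(x),\qquad f(r)=\log r\ \text{ or }\ f(r)=r^\gamma\ \ (\gamma>0),
\end{equation}
with $V_0$ convex and $K$ convex and even. These are the three terms of the interacting gas for which McCann \cite{McC} introduced displacement convexity. We ask whether this convexity makes the equilibrium of the game unique.

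\medskip
\noindent{\bf Literature overview.}
Uniqueness for large data usually rests on one of two conditions. Lasry--Lions monotonicity \cite{LL} covers increasing local couplings, for which there is a variational theory of weak solutions (cf.\ \cite{CG,CGPT,OPS}). It does not cover attraction. For instance, if $K=|x|^2$, then
$$\int K\star(\mu-\mu')\dd(\mu-\mu')=-2\Big|\int x\dd(\mu-\mu')\Big|^2,$$
and for widely spread densities the local terms in \eqref{eq:gas} do not make up for this sign.

Displacement monotonicity covers convex attraction. It appeared in \cite{Ahu}, and was developed for master equations with non-separable Hamiltonians in \cite{GMMZ}. M\'esz\'aros and Mou \cite{MM} proved that it gives uniqueness and stability for \eqref{eq:mfg} with $f=g=0$, for all $d$, $\beta$ and $T$. It has since been applied to degenerate master equations \cite{BMM}, games of controls \cite{JM}, long time behavior \cite{CM,CZ}, $N$-player games \cite{CJR} and numerical schemes \cite{MO}. As is pointed out in the introduction of \cite{MO}, the theory has been developed only for nonlocal data. There is a structural reason for this. The proofs use monotonicity along the coupling obtained by following the trajectories of the agents, which is not an optimal coupling. Monotonicity along all couplings forces convexity in $x$ (cf.\ \cite[Section 2]{MM}), so a local term cannot have this property. What a local term does satisfy, by McCann's theorem, is monotonicity along optimal couplings.

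\medskip
\noindent{\bf Our main results.}
The answer is different for the two systems. For the ergodic one it is positive in every dimension. The precise statement is Theorem \ref{thm:erg}.

\begin{theorem}\label{thm:A}
Let $d\ge1$ and $\beta>0$. Let $F$ be displacement monotone, and let $s\mapsto f(e^s)$ be convex and increasing. Then the density of every solution to \eqref{eq:erg} is log-concave, and any two such densities are translates of each other. In particular, for the model \eqref{eq:gas} the equilibrium is unique if $V_0$ is strictly convex, and unique up to translations for every convex $V_0$.
\end{theorem}

No potential structure is needed, and the sizes of the congestion, the attraction and the noise are unrelated. The difficulty is that the noise contributes the Fisher information of $\rho$, which is not displacement convex. Synchronous couplings handle the noise but not the congestion, and optimal couplings handle the congestion but not the noise. We first show that the equation forces $\rho$ to be log-concave. We then show that, between two log-concave measures, the Fisher information is monotone along the optimal coupling.

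For the time dependent system we determine when the theorem of \cite{MM} survives the addition of local terms. The precise statements are Theorems \ref{thm:1d}, \ref{thm:2d} and \ref{thm:noise}.

\begin{theorem}\label{thm:B}
Fix $d\ge1$, $\beta\ge0$ and $T>0$. The system \eqref{eq:mfg} has at most one equilibrium for all displacement monotone $L,G$ and all displacement convex local terms if and only if $d=1$ and $\beta=0$. More precisely:
\begin{itemize}
\item[(i)] If $d=1$ and $\beta=0$, there is exactly one equilibrium as soon as some flow has finite cost. Non-separable Hamiltonians, singular initial measures and hard congestion constraints are allowed.
\item[(ii)] If $d\ge2$, there are at least two equilibria for a model with $H=\frac12|p|^2-K\star\mu$, with $K$ smooth, radial and convex, $f$ and $g$ logarithmic, $G$ convex quadratic, and $\rho_0$ Gaussian.
\item[(iii)] If $d=1$ and $\beta>0$, there are data for which \eqref{eq:mfg} has two smooth Gaussian solutions.
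\end{itemize}
\end{theorem}

In (ii) the game has a potential, and each of its running and terminal energies is displacement convex. The nonlocal part of the data satisfies the assumptions of \cite{MM}. The population starts near one coordinate axis and ends near another. The attraction keeps it thin on the way, so it has to turn either left or right. Theorem \ref{thm:A} applies to the same running couplings. Thus uniqueness for the ergodic system holds for models whose evolution problem can have several solutions.

Two cases are not settled here. Theorem \ref{thm:A} uses the quadratic form of the Hamiltonian. The example in (iii) has a time dependent coefficient in the kinetic energy, and we do not know whether uniqueness holds for $d=1$, $\beta>0$ and $H=\frac12|p|^2-F$.

\medskip
\noindent{\bf Comparison with earlier results involving displacement convexity.}
Without noise the ergodic problem is a static one, and uniqueness for such problems by displacement convexity is the subject of \cite{McC}; see also \cite{BC} for Cournot--Nash equilibria. With noise and $f=0$, stationary solutions were studied in \cite{CM} under strong displacement monotonicity. Other uniqueness criteria for stationary equilibria, on the torus, can be found in \cite{Hof}. We know of no earlier uniqueness theorem for \eqref{eq:erg} that allows a general local congestion together with a general convex attraction. In local games, displacement convexity was used in \cite{GS,LS} to obtain a priori estimates, and Lagrangian coordinates on the line were used in \cite{CMP} to study regularity. In those works uniqueness comes from the Lasry--Lions condition.

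The proof of Theorem \ref{thm:A} borrows two ideas. Log-concavity, which for linear ground states is due to Brascamp and Lieb \cite{BL}, is obtained by a variant of Korevaar's concavity maximum principle \cite{Kor}. Lemma \ref{lem:kol} is an inequality of Kolesnikov \cite{Kol}, who used it to study the Sobolev regularity of optimal maps. We include its proof in the form that we need.

\medskip
Section \ref{sec:ass} lists the assumptions and defines the solutions. Section \ref{sec:erg} treats the ergodic system. Section \ref{sec:1d} proves Theorem \ref{thm:B}(i), and Section \ref{sec:non} contains the two examples.

\section{Standing assumptions}\label{sec:ass}

We write $\sP_2(\R^d)$ for the probability measures with finite second moment, and $W_1,W_2$ for the Wasserstein distances. A measure is identified with its density when it has one. The law of a random variable $X$ is $\cL_X$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ are the inner product and the norm of $L^2$ over the underlying probability space. For matrices, $A:B=\tr(A^\top B)$. We fix a smooth, radially nonincreasing function $\chi\ge0$ that equals $1$ on $B_{1/2}$ and is supported in $B_1$, and we set $\chi_R:=\chi(\cdot/R)$.

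The nonlocal data $L$ and $G$ satisfy the following assumptions, for some $\Lambda,c_0>0$.
\begin{itemize}
\item[(H1)] $L$, $G$, $D_xL$, $D_vL$ and $D_xG$ are continuous in all their variables. The functions $L(t,\cdot,\cdot,\mu)$ and $G(\cdot,\mu)$ are convex with $\Lambda$-Lipschitz gradients, and $D^2_{vv}L\ge c_0I$.
\item[(H2)] The maps
$$
(X,Z)\mapsto (D_xL,D_vL)(t,X,Z,\cL_X),\qquad X\mapsto D_xG(X,\cL_X)
$$
are $\Lambda$-Lipschitz for the $L^2$ norm.
\item[(H3)] The two maps in (H2) are monotone for the $L^2$ inner product.
\end{itemize}
Assumption (H3) is the displacement monotonicity of \cite{MM}. Assumption (H2) is slightly weaker than the pointwise Lipschitz condition used there. In the ergodic problem, $F$ is subject to the same three assumptions as $G$.

For the ergodic problem the local term satisfies:
\begin{itemize}
\item[(H4)] The function $\phi(s):=f(e^s)$ is of class $C^2$ and convex on $\R$, and $\phi'>0$.
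\end{itemize}
This includes $\log r$, all powers $r^\gamma$ with $\gamma>0$, and their positive linear combinations.

For the time dependent problem we describe the local terms by their energies
$$\cU(\mu)=\int U(\mu(x))\dd x,\qquad \cU_T(\mu)=\int U_T(\mu(x))\dd x,$$
where $U'=f$ and $U_T'=g$. For superlinear integrands the energy of a measure without density is $+\infty$. We only use the following property.
\begin{itemize}
\item[(H5)] $\cU,\cU_T:\sP_2(\R^d)\to(-\infty,+\infty]$ are proper, lower semicontinuous, and convex along $W_2$-geodesics.
\end{itemize}
It holds for the entropy $\Ent(\mu)=\int\mu\log\mu$, for $\int\mu^{1+\gamma}$, and for the indicator function of the constraint $\{\mu\le1\}$ (cf.\ \cite{McC} and \cite[Section 9.3]{AGS}).

A pair $(\rho,v)$ is \emph{admissible} if $\rho\in C([0,T];\sP_2(\R^d))$ starts at $\rho_0$, $\int_0^T\!\int|v|^2\dd\rho_t\dd t<\infty$, and $\partial_t\rho-\nu\Delta\rho+\dv(\rho v)=0$ in the sense of distributions. For $\mu\in C([0,T];\sP_2(\R^d))$ we set
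$$
\cJ_\mu(\rho,v):=\int_0^T\Big[\int L(t,x,v_t(x),\mu_t)\dd\rho_t+\cU(\rho_t)\Big]\dd t+\int G(x,\mu_T)\dd\rho_T+\cU_T(\rho_T).
$$

\begin{definition}\label{def:eq}
An \emph{equilibrium} of \eqref{eq:mfg} is an admissible pair $(\rho,v)$ such that $\cJ_\rho(\rho,v)$ is finite and is the minimum of $\cJ_\rho$ over all admissible pairs.
\end{definition}

For fixed $\mu$, the minimization of $\cJ_\mu$ is the usual variational formulation of a local game (cf.\ \cite{CG,CGPT,OPS}). So an equilibrium is a solution of the local game in which the nonlocal terms are frozen at the solution itself.

\begin{remark}\label{rmk:classical}
Classical solutions are equilibria. Let $(u,\rho)$ solve \eqref{eq:mfg} with
$$|u|+|\partial_tu|+|D_xu|^2+|D_x^2u|\le C(1+|x|^2),$$
and suppose that $v:=D_pH(t,x,-D_xu,\rho_t)$ gives an admissible pair of finite cost. If $(\rho',v')$ is admissible, we test its equation with $u$ and use Fenchel's inequality to get
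$$
\int_0^T\!\!\int\big[L(t,x,v',\rho_t)+f(\rho_t)\big]\dd\rho_t'\dd t+\int\big[G(x,\rho_T)+g(\rho_T)\big]\dd\rho'_T\ge\int u(0,\cdot)\dd\rho_0,
$$
with equality for $(\rho,v)$. The convexity of $U$ and $U_T$ then gives $\cJ_\rho(\rho',v')\ge\cJ_\rho(\rho,v)$.
\end{remark}

\begin{lemma}\label{lem:strong}
Assume {\rm(H1)--(H3)}. Let $X^i,Z^i$, $i=1,2$, be square integrable processes, and write $\delta$ for the difference of a quantity evaluated at $(X^1,Z^1,\cL_{X^1})$ and at $(X^2,Z^2,\cL_{X^2})$. If $\delta X_t=\int_0^t\delta Z_s\dd s$ for all $t$, then
$$
\int_0^T\big[\langle\delta D_xL,\delta X_t\rangle+\langle\delta D_vL,\delta Z_t\rangle\big]\dd t+\langle\delta D_xG,\delta X_T\rangle\ge c\int_0^T\|\delta Z_t\|^2\dd t,
$$
where $c>0$ depends only on $\Lambda$, $c_0$ and $T$.
\end{lemma}

\begin{proof}
Let $m_t$ be the integrand on the left. By (H3), $m_t$ and the terminal term are nonnegative. Changing first $Z$ and then $X$, we obtain from (H1), (H2) and Young's inequality that $m_t\ge\frac{c_0}2\|\delta Z_t\|^2-C\|\delta X_t\|^2$. For $\theta>0$, an integration by parts gives
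$$\int_0^Te^{-\theta t}\|\delta X_t\|^2\dd t\le\frac4{\theta^{2}}\int_0^Te^{-\theta t}\|\delta Z_t\|^2\dd t.$$
With $\theta^2=16C/c_0$ we conclude that $\int_0^T m_t\dd t\ge\int_0^T e^{-\theta t}m_t\dd t\ge\frac{c_0}4e^{-\theta T}\int_0^T\|\delta Z_t\|^2\dd t$.
\end{proof}

When $f=g=0$, this lemma is all that uniqueness requires, for every $d$ and $\beta$. One applies it to two optimal trajectories with the same initial point and the same Brownian motion, for which the left hand side vanishes by the first order conditions. So the non-uniqueness in Section \ref{sec:non} is caused by the local terms.

\section{Uniqueness of solutions to the ergodic system}\label{sec:erg}

In this section $\beta>0$ and (H4) holds. A \emph{solution} of \eqref{eq:erg} is a triple $(\lambda,u,\rho)$, with $u,\rho\in C^2(\R^d)$, that satisfies the equations pointwise and for which $\rho\in\sP_2(\R^d)$ is positive and bounded and $e^{-u/\nu}$ is integrable. The last condition holds, for example, when $u$ grows at least linearly. The existence of a solution depends on confinement rather than on monotonicity, and we do not discuss it.

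\begin{theorem}\label{thm:erg}
Let $F$ satisfy {\rm(H1)--(H3)} and let $f$ satisfy {\rm(H4)}. Let $(\lambda^i,u^i,\rho^i)$, $i=1,2$, be solutions of \eqref{eq:erg}.
\begin{itemize}
\item[(i)] Each $u^i$ is convex and each $\rho^i$ is log-concave.
\item[(ii)] There is $z\in\R^d$ such that $\rho^2=\rho^1(\cdot-z)$ and $Du^2=Du^1(\cdot-z)$.
\item[(iii)] Suppose in addition that $\E[D_xF(X+z,\cL_{X+z})-D_xF(X,\cL_X)]\cdot z>0$ for all $X\in L^2$ and $z\neq0$. Then $\rho^1=\rho^2$, $\lambda^1=\lambda^2$, and $u^1-u^2$ is constant.
\end{itemize}
\end{theorem}

The condition in (iii) holds for \eqref{eq:gas} when $V_0$ is strictly convex, since the interaction term is invariant under translations.

We derive the theorem from a result on a scalar equation. We call a function $\Phi:\R^d\to\R$ a \emph{potential} if it is convex, belongs to $C^{1,1}_{\rm loc}$, and satisfies $|\Phi|\le C(1+|x|^k)$ for some $k\ge2$. A \emph{ground state} of $\Phi$ is a bounded probability density $\rho=e^{-V}$ such that $V\in C^2(\R^d)$ and
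\begin{equation}\label{eq:V}
\nu^2\Big(\frac12|DV|^2-\Delta V\Big)=\phi(-V)+\Phi-\lambda\qquad\text{in }\R^d
\end{equation}
for some $\lambda\in\R$. By Schauder's estimates, $V$ is then of class $C^3$. In terms of $\psi=\sqrt\rho$, equation \eqref{eq:V} reads
\begin{equation}\label{eq:psi}
2\nu^2\Delta\psi=\big(f(\psi^2)+\Phi-\lambda\big)\psi.
\end{equation}

\begin{proposition}\label{prop:key}
Let $\rho_1,\rho_2$ be ground states of the potentials $\Phi_1,\Phi_2$. Then they are log-concave, and the Brenier map $\cT$ from $\rho_1$ to $\rho_2$ satisfies
\begin{equation}\label{eq:key}
\int\big[D\Phi_2(\cT(x))-D\Phi_1(x)\big]\cdot(\cT(x)-x)\,\rho_1(x)\dd x\le0.
\end{equation}
If equality holds, then $\cT$ is a translation.
\end{proposition}

We first record some consequences of (H4). The function $rf'(r)=\phi'(\log r)$ is positive and nondecreasing. Hence on each interval $(0,M]$ it is bounded, and $|f(r)|\le C(1+|\log r|)$. Set
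$$
U(r):=\int_0^rf,\qquad P(r):=rf(r)-U(r)=\int_0^rsf'(s)\dd s,\qquad p(r):=\frac{P(r)}r.
$$
Then $U$ is strictly convex. The function $p$ is an average of $sf'(s)$ over $(0,r)$, so it is positive and nondecreasing.

\begin{lemma}\label{lem:convex}
If $\rho=e^{-V}$ is a ground state, then $V$ is convex.
\end{lemma}

\begin{proof}
\emph{Step 1. Solutions that blow up on the boundary of a ball.} Let
$$B(a|b):=U(a)-U(b)-f(b)(a-b).$$
For $0\le a\le b$ we have $0\le B(a|b)\le B(0|b)=P(b)$, and $P(\rho)\le C\rho$ because $\rho$ is bounded. For $h\in H^1_0(B_R)$, extended by zero, consider
$$
\cE(h):=\int_{\R^d}\Big[2\nu^2|Dh|^2\rho+B\big(\min\{h^2,1\}\rho\,\big|\,\rho\big)\Big]\dd x.
$$
The second term of the integrand is $C^1$ in $h$, with a bounded derivative for $x\in B_R$. So $\cE$ has a minimizer $h_R$. Replacing it by $\min\{|h_R|,1\}$, we may assume that $0\le h_R\le1$. It solves
\begin{equation}\label{eq:h}
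-2\nu^2\dv(\rho Dh_R)=\big(f(\rho)-f(h_R^2\rho)\big)\rho\,h_R\ge0\qquad\text{in }B_R.
\end{equation}
The right hand side is bounded, so $h_R\in C^1(\overline{B_R})$ and $h_R=0$ on $\partial B_R$. Moreover,
$$
\cE(h_R)\le\cE(\chi_R)\le\frac C{R^2}+C\int_{|x|>R/2}\rho\ \longrightarrow\ 0\qquad\text{as }R\to\infty,
$$
while $\cE(0)=\int P(\rho)>0$. Thus $h_R\not\equiv0$ for large $R$. By the strong maximum principle $h_R>0$ in $B_R$, and then $h_R\in C^2(B_R)$. Since $B(h_R^2\rho|\rho)\to0$ in $L^1$, we have $h_R\to1$ almost everywhere along a sequence $R\to\infty$.

Since $\Delta(h\psi)=\psi^{-1}\dv(\rho Dh)+h\Delta\psi$, equation \eqref{eq:h} shows that $h_R\psi$ solves \eqref{eq:psi} in $B_R$. Therefore $V_R:=V-2\log h_R$ solves \eqref{eq:V} in $B_R$, with the same $\lambda$, and tends to $+\infty$ at $\partial B_R$.

\emph{Step 2. Comparison at three points.} We claim that
\begin{equation}\label{eq:three}
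2V\Big(\frac{x+y}2\Big)\le V_R(x)+V_R(y)\qquad\text{for all }x,y\in B_R.
\end{equation}
The left hand side minus the right hand side tends to $-\infty$ at the boundary of $B_R\times B_R$. So it has an interior maximum point $(x,y)$. With $z=(x+y)/2$, we have there
$$
DV(z)=DV_R(x)=DV_R(y),\qquad 2\Delta V(z)\le\Delta V_R(x)+\Delta V_R(y).
$$
We use \eqref{eq:V} at the three points, and then the convexity of $\phi$ and $\Phi$, to obtain
\begin{align*}
2\phi(-V(z))+2\Phi(z)&\ge\phi(-V_R(x))+\phi(-V_R(y))+\Phi(x)+\Phi(y)\\
&\ge2\phi\Big(-\frac{V_R(x)+V_R(y)}2\Big)+2\Phi(z).
\end{align*}
As $\phi$ is strictly increasing, the maximum is nonpositive. This proves \eqref{eq:three}. Letting $R\to\infty$, we get $2V(\frac{x+y}2)\le V(x)+V(y)$ for almost all $x,y$, and hence for all $x,y$ by continuity.
\end{proof}

\begin{lemma}\label{lem:growth}
If $\rho=e^{-V}$ is a ground state, then $\rho\le Ce^{-c|x|}$ for some $c,C>0$, and $V$, $DV$, $D^2V$ have polynomial growth.
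\end{lemma}

\begin{proof}
The first assertion holds for every log-concave probability density. Since $f(\rho)$ is bounded above, \eqref{eq:psi} gives $\Delta\psi\le q\psi$ with $q:=C(1+|x|^k)$. If $N$ is large, the function $\underline\psi:=c'e^{-N|x|^k}$ satisfies $\Delta\underline\psi\ge q\underline\psi$ for $|x|\ge1$. Choose $c'>0$ so small that $\underline\psi\le\psi$ on $\overline{B_1}$. If $\underline\psi-\psi$ were positive somewhere, it would have a positive maximum outside $\overline{B_1}$. There we would have $0\ge\Delta(\underline\psi-\psi)\ge q(\underline\psi-\psi)>0$, which is impossible.

Hence $V\le C(1+|x|^k)$. Since $V$ is convex and bounded below, $DV$ has polynomial growth. By \eqref{eq:V} and $|f(\rho)|\le C(1+|V|)$, so does $\Delta V$. Finally, $0\le D^2V\le(\Delta V)I$.
\end{proof}

Now let $\rho_i=e^{-V_i}$, $i=1,2$, be ground states. Both densities are positive and of class $C^2$ on the whole of $\R^d$. For such densities Caffarelli's regularity theory \cite{Caf}, in the version for unbounded domains given in \cite{CF}, shows that the Brenier map $\cT$ is a $C^1$ diffeomorphism of $\R^d$. Its inverse $\cS$ is the Brenier map from $\rho_2$ to $\rho_1$. The matrix $A:=D\cT$ is symmetric and positive definite, and
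\begin{equation}\label{eq:MA}
V_1(x)=V_2(\cT(x))-\log\det A(x).
\end{equation}
We write $Q_1(x):=D^2V_1(x)$ and $Q_2(x):=D^2V_2(\cT(x))$. Both matrices are nonnegative by Lemma \ref{lem:convex}.

\begin{lemma}[cf.\ \cite{Kol}]\label{lem:kol}
We have
$$
\int (Q_2:A^2)\,\rho_1\le\int(Q_1:I)\,\rho_1,\qquad \int (Q_1:A^{-2})\,\rho_1\le\int(Q_2:I)\,\rho_1.
$$
\end{lemma}

\begin{proof}
The second inequality is the first one with $\rho_1$ and $\rho_2$ exchanged. To prove the first, fix a unit vector $e$ and $\tau>0$. By Lemma \ref{lem:growth} and $\int\partial_eV_1\,\rho_1=0$,
\begin{equation}\label{eq:taylor}
\eta(\tau):=\int\big[V_1(x+\tau e)-V_1(x)\big]\rho_1(x)\dd x=\frac{\tau^2}2\int (Q_1e\cdot e)\,\rho_1+o(\tau^2)
\end{equation}
as $\tau\to0$. Define $\mathcal R(y):=\cT(\cS(y)+\tau e)$. We check that $\mathcal R\in L^1(\rho_2)$. Apply the inequality $ab\le e^a+b\log b$ with $a=c'|\cT(x)|$ and $b=\rho_1(x-\tau e)/\rho_1(x)$. For small $c'>0$ this gives
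$$
c'\int|\mathcal R|\,\rho_2=c'\int|\cT(x)|\,\rho_1(x-\tau e)\dd x\le\int e^{c'|y|}\rho_2(y)\dd y+\eta(\tau)<\infty.
$$

Write $x=\cS(y)$. The matrix $D\mathcal R(y)=A(x+\tau e)A(x)^{-1}$ is a product of two positive definite matrices, so its eigenvalues are positive. Therefore $\log\det D\mathcal R\le\dv(\mathcal R-y)$. We subtract \eqref{eq:MA} at $x$ from \eqref{eq:MA} at $x+\tau e$ and find
\begin{align*}
V_1(x+\tau e)-V_1(x)&=V_2(\mathcal R(y))-V_2(y)-\log\det D\mathcal R(y)\\
&\ge b_\tau(y)-\frac1{\rho_2}\dv\big(\rho_2\,(\mathcal R-y)\big),
\end{align*}
where
$$b_\tau(y):=V_2(\mathcal R(y))-V_2(y)-DV_2(y)\cdot(\mathcal R(y)-y)\ge0.$$
Multiply by $\chi_n\rho_2$ and integrate in $y$. The divergence term becomes $\int D\chi_n\cdot(\mathcal R-y)\rho_2$, which tends to $0$ as $n\to\infty$. Thus $\int b_\tau\,\rho_2\le\eta(\tau)$.

As $\tau\to0$, we have $\tau^{-2}b_\tau(\cT(x))\to\frac12Q_2Ae\cdot Ae$ for every $x$. Fatou's lemma and \eqref{eq:taylor} give $\int(Q_2Ae\cdot Ae)\rho_1\le\int(Q_1e\cdot e)\rho_1$. It remains to sum over an orthonormal basis.
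\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Log-concavity is Lemma \ref{lem:convex}. We differentiate \eqref{eq:V} and multiply by $\rho_1$. Since $\rho_1Df(\rho_1)=DP(\rho_1)$, the result can be written as
$$
\rho_1D\Phi_1=-\dv\Sigma,\qquad \Sigma:=\rho_1\big(\nu^2Q_1+p_1I\big)\ge0,\qquad p_1:=p(\rho_1).
$$
Testing with $\chi_n(\cT-x)$ gives
$$
\int\chi_nD\Phi_1\cdot(\cT-x)\,\rho_1=\int\chi_n\,\Sigma:(A-I)+\int\Sigma D\chi_n\cdot(\cT-x).
$$
By Lemma \ref{lem:growth}, $|\Sigma|/\rho_1$ and $|D\Phi_1|$ belong to $L^2(\rho_1)$, and so does $\cT-x$. Hence the last term tends to $0$ as $n\to\infty$, and the left hand side converges. Also $\Sigma:I$ is integrable and $\Sigma:A\ge0$. By monotone convergence, $\Sigma:A$ is integrable and
\begin{equation}\label{eq:stress1}
\int D\Phi_1\cdot(\cT-x)\,\rho_1=\int\big(\nu^2Q_1+p_1I\big):(A-I)\,\rho_1.
\end{equation}
The same identity holds for $\rho_2$ and $\cS$. After the change of variables $y=\cT(x)$, and with $p_2:=p(\rho_2(\cT))$, it reads
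\begin{equation}\label{eq:stress2}
\int D\Phi_2(\cT)\cdot(x-\cT)\,\rho_1=\int\big(\nu^2Q_2+p_2I\big):(A^{-1}-I)\,\rho_1.
\end{equation}
Adding \eqref{eq:stress1} and \eqref{eq:stress2}, we see that the integral in \eqref{eq:key} equals $-(\nu^2\mathcal D_1+\mathcal D_2)$, where
\begin{align*}
\mathcal D_1&:=\int\big[Q_1:(A-I)+Q_2:(A^{-1}-I)\big]\rho_1,\\
\mathcal D_2&:=\int\big[p_1\tr(A-I)+p_2\tr(A^{-1}-I)\big]\rho_1.
\end{align*}

The term $\mathcal D_1$ comes from the noise. The sum of the two inequalities of Lemma \ref{lem:kol} is
$$\int\big[Q_1:(A^{-2}-I)+Q_2:(A^2-I)\big]\rho_1\le0.$$
Consequently,
\begin{equation}\label{eq:fisher}
2\mathcal D_1\ge\int\big[Q_1:(2A+A^{-2}-3I)+Q_2:(2A^{-1}+A^2-3I)\big]\rho_1\ge0,
\end{equation}
because $Q_1,Q_2\ge0$ and $2a+a^{-2}\ge3$ for every $a>0$.

The term $\mathcal D_2$ comes from the congestion. Let $j(A):=\tr A-d-\log\det A$, which is nonnegative and vanishes only for $A=I$. By \eqref{eq:MA},
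$$
\mathcal D_2=\int\Big[p_1j(A)+p_2j(A^{-1})+(p_1-p_2)\big(\log\rho_1-\log\rho_2(\cT)\big)\Big]\rho_1.
$$
As $p$ is positive and nondecreasing, the three terms are nonnegative. This proves \eqref{eq:key}. If equality holds there, then $j(A)\equiv0$, so $\cT$ is a translation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Let $(\lambda,u,\rho)$ be a solution. The second equation of \eqref{eq:erg} says that the positive function $h:=\rho e^{u/\nu}$ satisfies $\dv(e^{-u/\nu}Dh)=0$. Testing with $\chi_R^2/h$, we get
$$
\int\chi_R^2\,|D\log h|^2e^{-u/\nu}\le4\int|D\chi_R|^2e^{-u/\nu}\longrightarrow0\qquad\text{as }R\to\infty.
$$
So $h$ is constant, and $V:=-\log\rho$ differs from $u/\nu$ by a constant. The first equation of \eqref{eq:erg} is then \eqref{eq:V} with $\Phi=F(\cdot,\rho)$, which is a potential by (H1). Hence (i) follows from Lemma \ref{lem:convex}.

Next we apply Proposition \ref{prop:key} with $\Phi_i=F(\cdot,\rho^i)$. By (H3), applied to a random variable $X$ with law $\rho^1$ and to $\cT(X)$, the integral in \eqref{eq:key} is nonnegative. So it vanishes, and $\cT(x)=x+z$. This gives (ii). Under the assumption in (iii), the vanishing of the integral forces $z=0$, and the first equation of \eqref{eq:erg} then gives $\lambda^1=\lambda^2$.
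\end{proof}

\begin{remark}\label{rmk:ext}
\leavevmode
\begin{enumerate}
\item \emph{Kernels of any power.} The proof uses only that each $F(\cdot,\rho^i)$ is a potential and that $F$ is monotone along the Brenier map. So Theorem \ref{thm:erg} holds for \eqref{eq:gas} with any potential $V_0$ and with $K=|x|^q$, $q\ge1$, among solutions with finite moment of order $q$.
\item \emph{Stability.} Suppose that $F^1$ is strongly monotone with constant $\theta>0$, and let $\rho^2$ solve the system for another coupling $F^2$ satisfying (H1). Then \eqref{eq:key} gives
$$\theta\, W_2(\rho^1,\rho^2)\le\|D_xF^1(\cdot,\rho^2)-D_xF^2(\cdot,\rho^2)\|_{L^2(\rho^2)},$$
uniformly in $\beta$, $f$ and $d$.
\item \emph{Discounted games.} Replace $\lambda$ by $\kappa u$ in \eqref{eq:erg}, where $\kappa>0$ is a discount rate. Since $u+\nu\log\rho$ is constant, we recover \eqref{eq:erg} with $f+\kappa\nu\log$ in place of $f$. So (i) and (ii) hold for every discount rate if $f$ satisfies (H4) or $f=0$. They also hold for the aggregating couplings $f=-\kappa'\log$ with $0<\kappa'<\kappa\nu$.
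\item \emph{The role of log-concavity.} Inequality \eqref{eq:fisher} is the displacement monotonicity of the Fisher information between $\rho_1$ and $\rho_2$. It is false for general densities. For $d=1$, the second derivative of the Fisher information along $({\rm id}+\tau\xi)_\sharp e^{-V}$ at $\tau=0$ is $2\int(|\xi''|^2+3V''|\xi'|^2)e^{-V}$. This can be negative if $V$ is not convex.
\end{enumerate}
\end{remark}

\section{Existence and uniqueness of equilibria when \texorpdfstring{$d=1$ and $\beta=0$}{d=1 and beta=0}}\label{sec:1d}

On the line and without noise, the trajectories of the agents keep their order. The coupling along trajectories is then the optimal one, and the local and nonlocal terms can be treated together.

\begin{theorem}\label{thm:1d}
Let $d=1$, $\beta=0$ and $\rho_0\in\sP_2(\R)$, and assume {\rm(H1)--(H3)} and {\rm(H5)}. Suppose that $\int_0^T\cU(\rho_t)\dd t+\cU_T(\rho_T)<\infty$ for some admissible pair. Then \eqref{eq:mfg} has exactly one equilibrium.

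If moreover $L=\frac12|v|^2+F(t,x,\mu)$, and $\rho^1,\rho^2$ are the equilibria for two initial measures, then $t\mapsto W_2(\rho^1_t,\rho^2_t)$ is nonincreasing.
\end{theorem}

Let $\mathbb H:=L^2(0,1)$, and let $\cC\subset\mathbb H$ be the cone of nondecreasing functions. Passing to quantile functions is an isometry of $\sP_2(\R)$ onto $\cC$ that sends geodesics to segments. By (H5), the energies $\cU$ and $\cU_T$, extended by $+\infty$ outside $\cC$, are proper, convex and lower semicontinuous on $\mathbb H$. The next lemma is well known.

\begin{lemma}\label{lem:quantile}
Admissible pairs $(\rho,v)$ are in bijection with the curves $X\in H^1(0,T;\mathbb H)$ in $\cC$ that start at the quantile function of $\rho_0$. The curve $X_t$ is the quantile function of $\rho_t$, and $\dot X_t=v_t(X_t)$.
\end{lemma}

\begin{proof}
Let $(\rho,v)$ be admissible. By \cite[Theorem 8.3.1]{AGS}, $\rho$ is absolutely continuous with metric derivative at most $\|v_t\|_{L^2(\rho_t)}$. So its quantile curve is in $H^1(0,T;\mathbb H)$, and $\|\dot X_t\|\le\|v_t(X_t)\|$.

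Conversely, given a curve $X$, let $\bar v_t(X_t)$ be the conditional expectation of $\dot X_t$ given $(t,X_t)$. Then $(\cL_X,\bar v)$ is admissible. The velocity field is unique, because a finite measure on $(0,T)\times\R$ whose $x$-derivative is zero must vanish. Thus $v=\bar v$. So $v(X)$ is an orthogonal projection of $\dot X$ whose norm is at least that of $\dot X$, and the two coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
For $X,Y\in H^1(0,T;\mathbb H)$ define
\begin{align*}
\Psi(X)&:=\int_0^T\cU(X_t)\dd t+\cU_T(X_T),\\
\cA(X)[Y]&:=\int_0^T\big[\langle D_xL,Y_t\rangle+\langle D_vL,\dot Y_t\rangle\big]\dd t+\langle D_xG(X_T,\cL_{X_T}),Y_T\rangle,
\end{align*}
where the derivatives of $L$ are evaluated at $(t,X_t,\dot X_t,\cL_{X_t})$. Let $\mathbb V$ be the affine space of curves with the prescribed initial value, with the distance $(\int_0^T\|\dot X-\dot X'\|^2\dd t)^{1/2}$. On $\mathbb V$, the functional $\Psi$ is proper, convex and lower semicontinuous.

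By Lemma \ref{lem:quantile} and (H1), $\cJ_\mu$ is the sum of $\Psi$ and a differentiable convex functional on $\mathbb V$. Therefore $X\in\mathbb V$ is an equilibrium if and only if
\begin{equation}\label{eq:VI}
\cA(X)[X'-X]+\Psi(X')-\Psi(X)\ge0\qquad\text{for all }X'\in\mathbb V.
\end{equation}
The operator $\cA$ is Lipschitz by (H2) and strongly monotone by Lemma \ref{lem:strong}. Hence $X\mapsto{\rm prox}_{\tau\Psi}(X-\tau\cA(X))$ is a contraction of $\mathbb V$ for small $\tau>0$. Its fixed points are the solutions of \eqref{eq:VI}, so there is exactly one.

For the last assertion, let $X^1,X^2$ be the two equilibria and set $Y:=X^2-X^1$. Let $\zeta:[0,T]\to[0,1]$ be smooth and nondecreasing, with $\zeta(0)=0$. We test \eqref{eq:VI} for $X^1$ with $X^1+\zeta Y$, and \eqref{eq:VI} for $X^2$ with $X^2-\zeta Y$. Convexity at each time gives $\Psi(X^1+\zeta Y)+\Psi(X^2-\zeta Y)\le\Psi(X^1)+\Psi(X^2)$. Therefore $(\cA(X^2)-\cA(X^1))[\zeta Y]\le0$. By (H3) this implies $\int_0^T\dot\zeta\,\langle\dot Y_t,Y_t\rangle\dd t\le0$. Since $\zeta$ is arbitrary, $\|Y_t\|=W_2(\rho^1_t,\rho^2_t)$ is nonincreasing.
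\end{proof}

\section{Non-uniqueness of equilibria in the remaining cases}\label{sec:non}

We will use the following scaling. If we dilate space by a factor $c$ and time by a factor $\tau$, and multiply all costs by $c^2/\tau$, then equilibria go to equilibria and $\nu$ becomes $c^2\nu/\tau$. The form of the data in the two theorems below is preserved. So in each of them it is enough to treat one horizon and one positive value of $\beta$, together with $\beta=0$ in the first.

\subsection*{Dimension two and higher}

\begin{theorem}\label{thm:2d}
Let $d\ge2$, $\beta\ge0$ and $T>0$. There are constants $\delta,c,\kappa,\kappa_T>0$, a convex quadratic function $G(x)$ and a nondegenerate Gaussian measure $\rho_0$ such that \eqref{eq:mfg} with
$$
L=\tfrac12|v|^2+\delta\,(K\star\mu)(x),\qquad K(x)=\sqrt{c^2+|x|^2},\qquad f=\kappa\log,\qquad g=\kappa_T\log
$$
has at least two equilibria with different flows $\rho$. These data satisfy {\rm(H1)--(H5)}.
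\end{theorem}

\begin{proof}
The assumptions hold because $K$ is convex and even with bounded Hessian. We take $T=c=\kappa_T=1$ and, for small $\e>0$,
\begin{gather*}
\kappa=\e,\qquad\delta=\sqrt\e,\qquad0\le\beta\le\e,\qquad\rho_0=\cN\big(0,\diag(\e^2,1,\e^2,\dots,\e^2)\big),\\
G=-\log\gamma_\e,\qquad\gamma_\e:=\cN\big(0,\diag(1,\e^2,\e^2,\dots,\e^2)\big).
\end{gather*}
Constants $C$ depend only on $d$. Let $\Ent(\cdot|\cdot)$ be the relative entropy, and set
$$\cK(\mu):=\frac12\iint K(x-y)\dd\mu(x)\dd\mu(y).$$
The functional $\cK$ is nonnegative and $1$-Lipschitz for $W_1$. On admissible pairs we consider
$$
\cI(\rho,v):=\int_0^1\Big[\frac12\int|v|^2\dd\rho_t+\e\Ent(\rho_t)+\delta\,\cK(\rho_t)\Big]\dd t+\Ent(\rho_1|\gamma_\e).
$$
We will show that $\cI$ has a minimizer, that minimizers are equilibria, and that for small $\e$ no minimizer has $\rho_{1/2}$ invariant under the reflection $x_1\mapsto-x_1$. Since $\cI$ is invariant under this reflection, the theorem follows.

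\emph{Step 1. Minimizers exist and are equilibria.} The superposition principle (\cite[Theorem 8.2.1]{AGS} for $\beta=0$, and \cite[Theorem 2.5]{Tre} for $\beta>0$) states that for every admissible pair there is a process
\begin{equation}\label{eq:super}
X_t=X_0+\int_0^t\alpha_s\dd s+\beta B_t,\qquad\alpha_s=v_s(X_s),\qquad\cL_{X_t}=\rho_t,
\end{equation}
where $B$ is a Brownian motion. Comparison with the density proportional to $e^{-|x|}$ shows that $\Ent$ is lower semicontinuous for $W_1$, and that $\Ent(\mu)\ge-C-\int|x|\dd\mu$. Hence
\begin{equation}\label{eq:entlow}
\Ent(\rho_t)\ge-C-\Big(\E\int_0^1|\alpha_s|^2\dd s\Big)^{1/2}.
\end{equation}
So the kinetic energy and $\Ent(\rho_1|\gamma_\e)$ are bounded on each sublevel set of $\cI$, uniformly in $\e\le1$.

By \eqref{eq:super}, the flows of a minimizing sequence are bounded and equicontinuous in $\sP_2(\R^d)$. Along a subsequence they converge uniformly in $W_1$, and the momenta $\rho v$ converge weakly. The kinetic energy is a convex lower semicontinuous function of $(\rho,\rho v)$, and the other terms are lower semicontinuous too. The limit solves the Fokker--Planck equation with finite kinetic energy, so \eqref{eq:super} holds for it and it is admissible. Thus it is a minimizer.

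Let $(\rho,v)$ be a minimizer and let $(\rho',v')$ be admissible with finite cost. Along the segment $(1-s)(\rho,\rho v)+s(\rho',\rho'v')$, the functional $\cJ_\rho$ is convex, and $\cI-\cJ_\rho$ is a constant plus $O(s^2)$, because $\cK$ is quadratic. Letting $s\downarrow0$ gives $\cJ_\rho(\rho',v')\ge\cJ_\rho(\rho,v)$. So $(\rho,v)$ is an equilibrium.

\emph{Step 2. An upper bound, given by a rotating flow.} Let $\rho_t:=\cN(0,M_tM_t^\top)$, where
$$
M_t:=\begin{pmatrix}t/\sqrt2&\e(1-t)\\1-t&-\e t\end{pmatrix}\oplus\e I_{d-2},\qquad v_t(x):=\dot M_tM_t^{-1}x+\nu D\log\rho_t(x).
$$
The $2\times2$ block has determinant $-\e(t^2/\sqrt2+(1-t)^2)$, so $|M_t^{-1}|\le C/\e$. This pair is admissible. We have $|\dot M_t|^2=\frac32+2\e^2$ and $\|\nu D\log\rho_t\|_{L^2(\rho_t)}=\nu|M_t^{-1}|\le C\e$, so its kinetic energy is $\frac34+O(\e)$. Further,
$$\e\Ent(\rho_t)=O(\e|\log\e|),\qquad\Ent(\rho_1|\gamma_\e)=\tfrac12\log2-\tfrac14.$$
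Since $\e|\log\e|=o(\delta)$, we obtain
\begin{equation}\label{eq:upper}
\min\cI\le c_*+\delta k_*+o(\delta),\qquad c_*:=\tfrac12+\tfrac12\log2,
\end{equation}
where, for independent standard Gaussian variables $\zeta,\zeta'$,
$$
k_*:=\frac12\int_0^1\E\sqrt{1+\big(t^2/2+(1-t)^2\big)(\zeta-\zeta')^2}\,\dd t.
$$

\emph{Step 3. Minimizers move almost on straight lines.} Let $(\rho,v)$ be a minimizer, represented by \eqref{eq:super}. Set
$$Z:=X_1\cdot e_1,\qquad\zeta:=X_0\cdot e_2,\qquad\bar\alpha:=\int_0^1\alpha_s\dd s.$$
By \eqref{eq:upper} and Step 1, $\E\int_0^1|\alpha|^2$ and $\Ent(\rho_1|\gamma_\e)$ are bounded by $C$. For $j\ge2$, the entropy inequality gives $\frac14\E(X_1\cdot e_j/\e)^2\le\Ent(\rho_1|\gamma_\e)+\log\sqrt2$. Hence, up to errors of size $C\e$ in $L^2$,
$$X_1=Ze_1,\qquad X_0=\zeta e_2,\qquad\bar\alpha=X_1-X_0-\beta B_1=Ze_1-\zeta e_2.$$
As $\E\zeta^2=1$, it follows that
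$$
\frac12\E\int_0^1|\alpha|^2\ge\frac12\E Z^2+\frac12+\frac12\E\int_0^1|\alpha-\bar\alpha|^2-C\e.
$$
Relative entropy decreases when we take marginals, so $\Ent(\rho_1|\gamma_\e)\ge\Ent(\cL_Z|\cN(0,1))$. We also have the identity
$$
\tfrac12\E Z^2+\Ent\big(\cL_Z\,|\,\cN(0,1)\big)=\tfrac12\log2+\Ent\big(\cL_Z\,|\,\cN(0,\tfrac12)\big).
$$
Together with \eqref{eq:entlow}, these facts give
$$
\cI(\rho,v)\ge c_*+\Ent\big(\cL_Z\,|\,\cN(0,\tfrac12)\big)+\frac12\E\int_0^1|\alpha-\bar\alpha|^2+\delta\int_0^1\cK(\rho_t)\dd t-C\e.
$$
We compare this with \eqref{eq:upper} and recall that $\e=\delta^2$. As $\e\to0$, we find that $\cL_Z\to\cN(0,\frac12)$, and that
\begin{equation}\label{eq:limit}
\sup_{t\in[0,1]}\big\|X_t-tZe_1-(1-t)\zeta e_2\big\|\to0,\qquad\limsup_{\e\to0}\int_0^1\cK(\rho_t)\dd t\le k_*.
\end{equation}

\emph{Step 4. The symmetry is broken.} Suppose that, along a sequence $\e\to0$ and for some $\beta\in[0,\e]$, there are minimizers for which $\rho_{1/2}$ is invariant under the reflection. Along a subsequence, the laws of $(Z,\zeta)$ converge in $W_1$ to a measure $\pi$ on $\R^2$ with marginals $\cN(0,\frac12)$ and $\cN(0,1)$. By \eqref{eq:limit} at $t=\frac12$, the measure $\pi$ is invariant under the change of sign of its first coordinate.

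Now let $(Z,\zeta)$ and $(Z',\zeta')$ be independent with law $\pi$. The variables $Y_1:=2(Z-Z')^2$ and $Y_2:=(\zeta-\zeta')^2$ have the same law. With $a=t^2/2$ and $b=(1-t)^2$, \eqref{eq:limit} gives
\begin{equation}\label{eq:kstar}
\frac12\int_0^1\E\sqrt{1+aY_1+bY_2}\,\dd t\le k_*.
\end{equation}
On the other hand, by strict concavity, for $0<t<1$,
$$
\sqrt{1+aY_1+bY_2}\ge\frac a{a+b}\sqrt{1+(a+b)Y_1}+\frac b{a+b}\sqrt{1+(a+b)Y_2},
$$
with equality only where $Y_1=Y_2$. The right hand side has expectation $\E\sqrt{1+(a+b)Y_2}$, which is the integrand in the definition of $k_*$. So \eqref{eq:kstar} forces $Y_1=Y_2$ almost surely. By continuity, $2(z-z')^2=(w-w')^2$ for any two points $(z,w)$ and $(z',w')$ in the support of $\pi$. We apply this to $(z,w)$ and $(-z,w)$ and get $z=0$ on the support of $\pi$. This is impossible, since the first marginal of $\pi$ is $\cN(0,\frac12)$.
\end{proof}

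\subsection*{Dimension one with noise}
The next example uses the failure of displacement convexity of the noise term. When the cost of moving increases in time, this failure is already visible on Gaussian densities.

\begin{theorem}\label{thm:noise}
Let $d=1$, $\beta>0$ and $T>0$. There are constants $k,\eta,\kappa,\kappa_T>0$, a smooth function $\ell>0$ on $[0,T]$ and a Gaussian measure $\rho_0$ such that \eqref{eq:mfg} with
$$
L=\frac{1+kt}2\,v^2+\frac{\ell(t)\,x^2}{2\sqrt{\eta+\int y^2\dd\mu(y)}},\qquad G=0,\qquad f=\kappa\log,\qquad g=\kappa_T\log
$$
has two classical solutions with different flows $\rho$. In both, $u$ is quadratic in $x$ and $\rho_t$ is Gaussian, and both are equilibria. These data satisfy {\rm(H1)--(H5)}.
\end{theorem}

\begin{proof}
The map $X\mapsto D_xL(t,X,Z,\cL_X)$ is the gradient of $X\mapsto\ell(t)\sqrt{\eta+\|X\|^2}$, which is convex on $L^2$ with bounded Hessian. So the assumptions hold. We take $k=1$ and write $s:=1+t$, $S:=1+T$. We choose
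\begin{gather*}
S=e^{18},\qquad\kappa=\frac\nu{16},\qquad\kappa_T=\nu S,\qquad\eta=\frac\nu2,\qquad\rho_0=\cN(0,4\nu),\\
\bar a(t):=2\sqrt{\nu s},\qquad\ell(t):=\frac{5\nu}{16}\,\frac{\sqrt{\eta+\bar a(t)^2}}{\bar a(t)^2},\qquad w(t,a):=\ell(t)\sqrt{\eta+a^2}.
\end{gather*}
For positive $a\in H^1(0,T)$ with $a(0)=2\sqrt\nu$, let
$$
J(a):=\int_0^T\Big[\frac s2\dot a^2+\frac{s\nu^2}{2a^2}+(\nu-\kappa)\log a+w(t,a)\Big]\dd t-2\nu S\log a(T).
$$
Its critical points are the smooth positive solutions, with this initial value, of
\begin{equation}\label{eq:EL}
\frac{\mathrm d}{\mathrm dt}(s\dot a)=-\frac{s\nu^2}{a^3}+\frac{\nu-\kappa}a+w_a(t,a),\qquad a(T)\dot a(T)=2\nu.
\end{equation}

\emph{Step 1. Critical points give solutions.} Given a solution of \eqref{eq:EL}, set
$$\rho_t:=\cN(0,a(t)^2),\qquad b:=\frac{\dot a}a-\frac\nu{a^2},\qquad u(t,x):=-\tfrac12s\,b(t)x^2+u_0(t).$$
The drift $-\partial_xu/s$ equals $bx$, and $\frac{\mathrm d}{\mathrm dt}a^2=2ba^2+2\nu$. So the Fokker--Planck equation holds. By \eqref{eq:EL},
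$$
\frac{\mathrm d}{\mathrm dt}(sb)+sb^2=\frac1a\frac{\mathrm d}{\mathrm dt}(s\dot a)-\frac\nu{a^2}+\frac{s\nu^2}{a^4}=\frac{w_a}a-\frac\kappa{a^2},\qquad Sb(T)=\frac{\kappa_T}{a(T)^2}.
$$
These are the coefficients of $x^2/2$ in the Hamilton--Jacobi equation and in its terminal condition. The constant terms determine $u_0$. So $(u,\rho)$ is a classical solution, and it is an equilibrium by Remark \ref{rmk:classical}.

\emph{Step 2. $J$ has a minimizer.} The function $\frac{\nu^2}{4a^2}+(\nu-\kappa)\log a$ is bounded below, and $\log a(T)\le C(1+\|\dot a\|_{L^2})$. Therefore $\int_0^T(\dot a^2+a^{-2})\dd t$ is bounded along a minimizing sequence. Since $|\dot a/a|\le\frac12(\dot a^2+a^{-2})$, the functions $\log a$ are uniformly bounded. A weak limit in $H^1$ is then a positive minimizer, and it solves \eqref{eq:EL}.

\emph{Step 3. $\bar a$ is a critical point but not a minimizer.} We have
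$$
\frac{\mathrm d}{\mathrm dt}(s\dot{\bar a})=\frac\nu{\bar a},\qquad\frac{s\nu^2}{\bar a^3}=\frac\nu{4\bar a},\qquad w_a(t,\bar a)=\frac{5\nu}{16\bar a},\qquad\bar a\dot{\bar a}=2\nu,
$$
so $\bar a$ solves \eqref{eq:EL}. Also,
$$w_{aa}(t,\bar a)=\frac5{64s}\cdot\frac\eta{\eta+\bar a^2}\le\frac1{64s}.$$
For $y\in H^1_0(0,T)$, the second variation therefore satisfies
$$
J''(\bar a)[y,y]=\int_0^T\Big[s\dot y^2+\Big(\frac{3s\nu^2}{\bar a^4}-\frac{15\nu}{16\bar a^2}+w_{aa}\Big)y^2\Big]\dd t\le\int_0^T\Big[s\dot y^2-\frac{y^2}{32s}\Big]\dd t.
$$
For $y=\sin(\frac\pi{18}\log s)$ the last integral equals $9\big(\frac{\pi^2}{324}-\frac1{32}\big)<0$. Hence the minimizer of Step 2 is different from $\bar a$, and Step 1 gives two different solutions.
\end{proof}

\end{document}
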